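\documentclass[onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{The most mixed genuinely entangled states of $N$ qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mixedness limits the genuine multipartite entanglement that a quantum state can carry. For $N$ qubits this trade-off is known for density matrices of the $X$ form, which can be genuinely entangled only when their purity exceeds $1/(2^{N-1}+1)$. We treat arbitrary density matrices. Writing the true threshold as $1/(2^N-R_N)$, we prove that $cN/\ln^2N\le R_N\le N-1$ with a constant $c>0$. Earlier results confined $R_N$ only between $1$ and an exponentially large number. The upper bound comes from explicit states, which outperform all $X$-states for every $N\ge3$. We also determine the largest genuine multipartite concurrence at purity $(1+\kappa)2^{-N}$ up to a factor logarithmic in $\kappa$, for $4N2^{-N}\le\kappa\le1$. The maximal value $1$, which an $X$-state reaches only when it is pure, is found to be compatible with a purity of order $2^{-N}$.
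\end{abstract}

\maketitle

\section{Introduction}

A mixed state of many parties can be entangled in several inequivalent senses. The strongest is genuine multipartite entanglement, which means that the state cannot be obtained by mixing pure states that each factorize across some bipartition. It is quantified by the genuine multipartite concurrence $C_{GM}$ \cite{Ma}. This measure involves a minimization that can rarely be carried out. The best known exception is the class of $X$-states, whose nonzero entries all lie on the diagonal or the anti-diagonal \cite{Hashemi}.

A basic question is how much entanglement is compatible with a given mixedness. For $N$ qubits we write $D=2^N$ and measure mixedness by the purity $P=\Tr\rho^2$, or equivalently by the linear entropy $S=D(1-P)/(D-1)$. The states that maximize entanglement at fixed $S$ are called maximally entangled mixed states (MEMS). For two qubits they can be taken to be $X$-states \cite{Munro}. Agarwal and Hashemi Rafsanjani \cite{Agarwal} solved the problem for all $N$ within the $X$ class. Their optimal states, the X-MEMS, are genuinely entangled exactly when $P>1/(D/2+1)$, and they asked whether these are the true MEMS. Mendon\c{c}a \textit{et al.} \cite{Mendonca} extended the solution to $X$-states of fixed spectrum.

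To compare results beyond the $X$ class, we write the infimum of the purities of all genuinely entangled states, and the corresponding critical entropy, as
\begin{align}\label{e.R}
P_{cr}=\frac1{D-R_N},\qquad S_{cr}=1-\frac{R_N}{(D-1)(D-R_N)}.
\end{align}
Gurvits and Barnum \cite{GB} proved that a state with $P\le1/(D-1)$ is separable across every bipartition, so $R_N\ge1$. The X-MEMS give $R_N\le2^{N-1}-1$. Huber \textit{et al.} \cite{Huber} showed that thermal qubits can be rotated into genuinely entangled Dicke-like states at temperatures of order $N/\ln N$. As noted in \cite{Mendonca}, $X$-states therefore cannot be optimal at fixed spectrum for large $N$. These thermal states have purity $[1+O(\ln^2N/N)]/D$, which implies $R_N=O(2^N\ln^2N/N)$. We know of no better bound in either direction, so the gap has been exponential. For three qubits, Ref.~\cite{Mendonca} reports indications that $X$-states might be optimal. The analogous threshold for the bipartite Schmidt number was recently found by Regular, Dutka and Johnston \cite{Regular}.

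Here we reduce the gap to a squared logarithm. Our main result is that, for all $N\ge2$,
\begin{align}\label{e.main}
\frac{N}{7200\ln^2(300N)}\le R_N\le N-1 .
\end{align}
Hence $1-S_{cr}=N^{1-o(1)}4^{-N}$, whereas the $X$ class gives about $2^{-N}$. We also bound the supremum $C_{\max}$ of $C_{GM}$ over all states of purity $P=(1+\kappa)/D$:
\begin{align}\label{e.curve}
2^{-15}\,\frac{\kappa}{\log_2(5/\kappa)}\le C_{\max}\le\frac{15}{2}\,\kappa .
\end{align}
The upper bound always holds, and the lower bound holds for $4N/D\le\kappa\le1$. Finally,
\begin{align}\label{e.sat}
C_{\max}=1\quad\text{for}\quad P\ge 2^{11}/D,\quad N\ge24,
\end{align}
while no state with $P<4/D$ has $C_{GM}=1$. The numerical constants have not been optimized.

Section \ref{s.C} recalls the concurrence and bounds it for states that have no vacuum component. Section \ref{s.states} uses this bound to construct highly mixed entangled states. Section \ref{s.limits} proves that no state can do much better. Section \ref{s.end} concludes.

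\section{Genuine multipartite concurrence of $N$-qubit density matrices}\label{s.C}

Let $A|\bar A$ be a bipartition of the qubits, and let $\ket\phi=\sum\phi_{xy}\ket x_A\ket y_{\bar A}$ be a vector, not necessarily normalized, with reduced matrix $\rho_A$. Its concurrence across the bipartition is
\begin{align}\label{e.minors}
C_A(\phi)=\sqrt{2(\|\phi\|^4-\Tr\rho_A^2)}
=2\Big(\sum_{x<x',\,y<y'}|\phi_{xy}\phi_{x'y'}-\phi_{xy'}\phi_{x'y}|^2\Big)^{1/2},
\end{align}
where the second form is the Cauchy--Binet formula. One defines \cite{Ma}
\begin{align}\label{e.roof}
C_{GM}(\phi)=\min_A C_A(\phi),\qquad C_{GM}(\rho)=\inf\sum_iC_{GM}(\phi_i),
\end{align}
with the infimum over all decompositions $\rho=\sum_i\ket{\phi_i}\bra{\phi_i}$. A state is genuinely entangled exactly when $C_{GM}>0$. Taking $A$ to be one qubit shows that $C_{GM}\le1$. Like every convex roof of a continuous function, $C_{GM}$ is the supremum of its affine lower bounds \cite{GRW}:
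\begin{align}\label{e.dual}
C_{GM}(\rho)=\sup\big\{-\Tr W\rho\;:\;W=W^\dagger,\ -\bra\phi W\ket\phi\le C_{GM}(\phi)\text{ for all }\phi\big\}.
\end{align}

We note that $C_{\max}$ is nondecreasing in $P$. Indeed, a mixed state lies on a segment between two states of lower rank, and the convex function $C_{GM}$ is nondecreasing toward one of them. Repeating this step leads continuously to a pure state, passing through every larger purity.

We next derive the bound on which our constructions rest. Fix $2\le\ell\le N$ and let $T$ consist of the first $\ell$ qubits. Call the number of ones that a basis string has in $T$ its \emph{level}. Let $\Pi_1$ project onto level $1$, and let $Q$ project onto the levels $2$ and higher. On $T$ define
\begin{align}
\ket u=\ket{10\cdots0},\qquad
\ket v=\frac{\ket{010\cdots0}+\cdots+\ket{0\cdots01}}{\sqrt{\ell-1}} .
\end{align}
Consider a vector with no component at level $0$, of the form
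\begin{align}\label{e.form}
\ket\phi=\ket u\ket{\phi_0}+\ket v\ket{\phi_1}+Q\ket\phi .
\end{align}
Here $\phi_0,\phi_1$ are vectors of the other $N-\ell$ qubits, or numbers if $\ell=N$. We claim that
\begin{align}
C_A(\phi)&\ge C_A(\Pi_1\phi)&&\text{for every bipartition},\label{e.layer}\\
C_A(\Pi_1\phi)&\ge\frac{2\|\phi_0\|\,\|\phi_1\|}{\sqrt{\ell-1}}&&\text{if the bipartition splits }T.\label{e.split}
\end{align}

To prove Eq.~(\ref{e.layer}), observe that the two products in a minor of Eq.~(\ref{e.minors}) have the same total level. A minor of $\Pi_1\phi$ can be nonzero only if this total is $2$. In that case each product either has two factors at level $1$, or has a factor at level $0$ and vanishes. Every nonzero minor of $\Pi_1\phi$ is therefore equal to the same minor of $\phi$.

To prove Eq.~(\ref{e.split}), let $A$ be the side containing qubit $1$. Write $\Pi_1\phi=\phi'+\phi''$, according to whether the single one in $T$ lies in $A$ or in $\bar A$. As matrices, $\phi'$ and $\phi''$ occupy disjoint rows and disjoint columns. Thus $\Tr\rho_A^2\le\|\phi'\|^4+\|\phi''\|^4$, and so $C_A(\Pi_1\phi)\ge2\|\phi'\|\|\phi''\|$. The claim follows from $\|\phi'\|\ge\|\phi_0\|$ and $\|\phi''\|\ge\|\phi_1\|/\sqrt{\ell-1}$.

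Comparing single-excitation coherences with the vacuum population is the idea behind the $W$-state criterion of G\"uhne and Seevinck \cite{GS}. Criteria of that kind were also used in \cite{Huber}.

\section{Highly mixed entangled states of $N$ qubits}\label{s.states}

We start with an example for three qubits. Let $\ket s=(\ket{010}-\ket{001})/\sqrt2$ and
\begin{align}
\rho=\tfrac16\big(I-\ket{000}\bra{000}-\ket s\bra s\big)+\gamma\big(\ket u\bra v+\ket v\bra u\big),\qquad0<\gamma\le\tfrac16 .
\end{align}
We will see that $C_{GM}(\rho)\ge\sqrt2\,\gamma$. The purity $1/6+2\gamma^2$ can be arbitrarily close to $1/6$, while a genuinely entangled $X$-state needs $P>1/5$. In terms of entropy, the critical value $32/35$ of \cite{Agarwal} is raised to at least $20/21$.

For general $N$ take $\ell=N$, so that $Q$ has rank $D-N-1$, and set
\begin{align}\label{e.family}
\rho_\gamma=\frac{\ket u\bra u+\ket v\bra v+Q}{D-N+1}+\gamma\big(\ket u\bra v+\ket v\bra u\big),\qquad0<\gamma\le\frac1{D-N+1}.
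\end{align}
Every vector $\phi_i$ in a decomposition of $\rho_\gamma$ lies in its range, and so has the form (\ref{e.form}). Its amplitudes $\alpha_i=\langle u|\phi_i\rangle$ and $\beta_i=\langle v|\phi_i\rangle$ satisfy $\sum_i\alpha_i\beta_i^*=\gamma$. Since every bipartition splits $T$, Eqs.~(\ref{e.layer}) and (\ref{e.split}) give $C_{GM}(\phi_i)\ge2|\alpha_i\beta_i|/\sqrt{N-1}$. Summing over $i$, we obtain
\begin{align}\label{e.familyC}
C_{GM}(\rho_\gamma)\ge\frac{2\gamma}{\sqrt{N-1}},\qquad \Tr\rho_\gamma^2=\frac1{D-N+1}+2\gamma^2 .
\end{align}
Letting $\gamma\to0$ proves $R_N\le N-1$. This is smaller than $2^{N-1}-1$ for all $N\ge3$, so the X-MEMS are the true MEMS only for two qubits. The device of perturbing a flat state on a subspace, chosen so that one coherence is forbidden, is also used for the Schmidt number in \cite{Regular}.

We now turn to the opposite end of the curve, Eq.~(\ref{e.sat}). It is enough to show the following: \emph{for $n\ge24$ qubits there is a subspace $\mathcal U_n$ of dimension $d=2^{n-11}$ in which every unit vector has $C_{GM}=1$.} For comparison, genuinely entangled stabilizer subspaces have dimension at most $2^{n-\sqrt{2n}+O(1)}$ \cite{Makuta}. We handle the one-qubit bipartitions with a code of distance two \cite{Rains}, and all others with a random subspace of that code, following the method of \cite{HLW}.

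For even $n$, take the code stabilized by $\sigma_x^{\otimes n}$ and $\sigma_z^{\otimes n}$. For odd $n$, divide the qubits into three groups of odd sizes, each smaller than $n/2$. As stabilizers take $\sigma_x^{\otimes n}$ and the products of $\sigma_z$ over any two groups. In both cases the code has dimension $M\ge2^{n-3}$. Each one-qubit Pauli operator anticommutes with a stabilizer, so $C_A=1$ for every unit code vector when $|A|=1$. Also, each nontrivial stabilizer acts on more than $n/2$ qubits. The maximally mixed state of the code is therefore maximally mixed on any set $A$ with $|A|\le n/2$.

Let $2\le|A|\le n/2$ and let $\ket f$ be a unit vector on $A$. The compression $O$ of $\ket f\bra f\otimes I$ to the code has eigenvalues $\mu_k\in[0,1]$ with mean $2^{-|A|}\le1/4$. For a standard complex Gaussian vector $z$ in the code, Markov's inequality gives
\begin{align}\label{e.tail}
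\Pr\big[\bra zO\ket z\ge\tfrac25\|z\|^2\big]
\le\mathbb E\,e^{\frac58\bra z(O-\frac25)\ket z}
=\prod_{k=1}^M\frac{4/5}{1-\mu_k/2}
\le\big(\tfrac45\,2^{1/4}\big)^M\le e^{-0.049M},
\end{align}
where we used $1-\mu/2\ge2^{-\mu}$ on $[0,1]$. Let $J$ be a Haar-random isometry from $\mathbb C^d$ into the code. For a fixed unit vector $x$, the vector $Jx$ is distributed as $z/\|z\|$. The unit sphere of $\mathbb C^k$ has a $1/20$-net with at most $41^{2k}\le e^{7.43k}$ points. Choose such nets for $x$ and for $f$. The probability that $\|\langle f|Jx\rangle\|^2\ge2/5$ for some $A$ and some pair of net points is at most
\begin{align}
2^n\exp\big[7.43(d+2^{n/2})-0.049M\big]\le2^ne^{-0.005M}<1,
\end{align}
because $d\le M/256$ and $2^{n/2}\le M/512$. Fix a $J$ for which this does not happen.

For each $A$, let $\lambda$ be the maximum of $\|\langle f|Jx\rangle\|$ over all unit $f$ and $x$. Replacing the maximizers by net points gives $\lambda\le\sqrt{2/5}+2\lambda/20$, and hence $\lambda^2<1/2$. For a unit vector in the range of $J$, the eigenvalues of $\rho_A$ are thus below $1/2$, so that $C_A>1$. This range is the required $\mathcal U_n$. Its maximally mixed state has purity $2^{11-n}$ and $C_{GM}=1$, which proves Eq.~(\ref{e.sat}).

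The order of this purity is optimal. Suppose that $C_{GM}(\rho)=1$. Each vector in the range of $\rho$ occurs, suitably scaled, in some decomposition, so its first qubit is maximally mixed. The range and its images under the three Pauli operators of that qubit are then mutually orthogonal. Hence the rank is at most $D/4$, and $P\ge4/D$.

The two constructions can be combined to cover the purities in between. For $2\le n\le23$ let $\mathcal U_n$ be spanned by a GHZ state, and let $\mathcal U_1$ be spanned by $\ket0+\ket1$. Then $\dim\mathcal U_n\ge2^{n-23}$ for all $n$. Choose $3\le\ell\le N$ and $n=N-\ell+1$. Encode the first qubit of $\mathcal U_n$ into $T$ by $\ket0\mapsto\ket u$, $\ket1\mapsto\ket v$, and let $\Pi$ project onto the resulting subspace of $N$ qubits.

A unit vector in this subspace has $\|\phi_0\|^2=\|\phi_1\|^2=1/2$. By Eq.~(\ref{e.split}), it has $C_A\ge1/\sqrt{\ell-1}$ if the bipartition splits $T$. Otherwise the encoding is an isometry on one side of the bipartition, and $C_A\ge1$. Now set
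\begin{align}
\rho=p\,\frac{\Pi}{\Tr\Pi}+(1-p)\frac{Q}{\Tr Q},\qquad p=2^{-11-\ell}\sqrt{\ell-1}.
\end{align}
In any decomposition of $\rho$ we have $\sum_i\|\Pi_1\phi_i\|^2=p$, so Eq.~(\ref{e.layer}) yields $C_{GM}(\rho)\ge2^{-11-\ell}$. Moreover $\Tr\Pi\ge2^{-22-\ell}D$ and $\Tr Q=(1-\epsilon)D$, with $\epsilon=(\ell+1)2^{-\ell}\le1/2$. Therefore
\begin{align}
D\,\Tr\rho^2-1\le2^{22+\ell}p^2+2\epsilon\le4\ell\,2^{-\ell}.
\end{align}
Given $4N/D\le\kappa\le1$, take the smallest $\ell\ge3$ with $4\ell2^{-\ell}\le\kappa$. Then $4\le\ell\le N$, and $k=\ell-1$ satisfies $\kappa<4k2^{-k}\le5\cdot2^{-k/2}$. It follows that $2^{-\ell}>\kappa/(8k)$ and $k<2\log_2(5/\kappa)$. This proves the lower bound in Eq.~(\ref{e.curve}).

For an $X$-state, $C_{GM}$ is at most twice the largest anti-diagonal entry in modulus \cite{Hashemi}, and hence at most $\sqrt{2P}$. This is exponentially small for $P\le2^{11}/D$. The X-MEMS also have $C_{GM}<1$ unless they are pure \cite{Agarwal}. Together with Eqs.~(\ref{e.curve}), (\ref{e.sat}) and (\ref{e.familyC}), these facts show that for large $N$ the X-MEMS are strictly suboptimal at \emph{every} purity in the range $1/(D-N+1)<P<1$.

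\section{Limits on entanglement and entropy for arbitrary $N$-qubit states}\label{s.limits}

It remains to prove the upper bound in Eq.~(\ref{e.curve}) and the lower bound in Eq.~(\ref{e.main}). For a unit Bloch vector $b$, let $E_{j,b}$ be the projector onto the vectors in which qubit $j$ is in the pure state $b$. Every operator $W$ allowed in Eq.~(\ref{e.dual}) satisfies
\begin{align}\label{e.W}
W\ge-I,\qquad E_{j,b}WE_{j,b}\ge0\quad\text{for all }j,b .
\end{align}
We will use only these two properties. We first bound the purity of a detected state in terms of the positive eigenvalues of $W$, and then show that there must be many of them.

Let $w_k$ be the eigenvalues of $W$. We claim that every $Y\ge0$ obeys
\begin{align}\label{e.energy}
\Tr(Y-I)^2+\frac2{15}\Tr WY\ge\frac1{36}\sum_{w_k>0}\min\{w_k,1\}.
\end{align}
Let $r$ be the number of eigenvalues above $5$, let $s_+$ be the sum of those in $(0,5]$, and let $-s_-$ be the sum of the negative ones. Obtain $W_0$ from $W$ by setting the eigenvalues above $5$ to zero. The quadratic forms of $W_0$ and $W$ agree on a subspace of codimension $r$. By Eq.~(\ref{e.W}), $E_{1,b}W_0E_{1,b}$ then has at most $r$ negative eigenvalues, each at least $-1$. Its trace norm is thus at most $\Tr(E_{1,b}W_0)+2r$.

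Let $e$ run over the six directions $\pm x,\pm y,\pm z$, and define
\begin{align}
\Lambda(Z)=\frac13\sum_eE_{1,e}ZE_{1,e}=\frac Z2+\frac16\sum_\mu\sigma_\mu Z\sigma_\mu,\qquad
\Lambda^{-1}(Z)=\frac{5Z}2-\frac12\sum_\mu\sigma_\mu Z\sigma_\mu ,
\end{align}
where the Pauli operators act on qubit $1$. The preceding estimate gives $\|\Lambda(W_0)\|_1\le\Tr W_0+4r$, and $\Lambda^{-1}$ increases trace norms by a factor of at most $4$. Hence $s_++s_-\le4(s_+-s_-+4r)$, that is,
\begin{align}\label{e.neg}
5s_-\le3s_++16r .
\end{align}
Next let $g(y)=\min_{x\ge0}[(x-1)^2+2xy]$, which equals $y(2-y)$ for $y\le1$ and $1$ for $y\ge1$. Writing $Y$ in an eigenbasis of $W$ and dropping its off-diagonal entries, we see that the left side of Eq.~(\ref{e.energy}) is at least
\begin{align}
\sum_kg\Big(\frac{w_k}{15}\Big)\ge\frac59\,r+\frac19\,s_+-\frac{31}{225}\,s_-
\ge\frac{32s_++129r}{1125}\ge\frac{s_++r}{36}.
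\end{align}
The middle step uses Eq.~(\ref{e.neg}). This proves Eq.~(\ref{e.energy}).

Taking $Y=D\rho$, for which $\Tr(Y-I)^2=D\kappa$, gives $-\Tr W\rho\le15\kappa/2$. By Eq.~(\ref{e.dual}), this is the upper bound in Eq.~(\ref{e.curve}).

We now come to the critical entropy. Let $\rho$ be genuinely entangled and put $R=D-1/P$, so that $R\ge1$ by \cite{GB}. Choose $W$ as in Eq.~(\ref{e.dual}) with $\Tr W\rho<0$, and rescale it so that its smallest eigenvalue is $-1$. It still satisfies Eq.~(\ref{e.W}). Let $\ket\psi$ be a unit eigenvector for that eigenvalue, and let $W_+$ be the positive part of $W$. For $Y=\rho/P$ we have $\Tr(Y-I)^2=R$. By Eq.~(\ref{e.energy}), the operator
\begin{align}\label{e.K}
K=2\ket\psi\bra\psi+2W_+(I+W_+)^{-1}\qquad\text{has trace}\qquad m\le2+72R\le74R .
\end{align}

The operator $K$ has the following property: \emph{for every $j$ and $b$ there is a unit vector $\xi$ such that $\chi=K^{1/2}\xi$ has norm at least $1$ and has qubit $j$ in the state $b$.} To see this, put $L=E_{j,-b}W_+^{1/2}$. Since $W\le W_+-\ket\psi\bra\psi$, Eq.~(\ref{e.W}) implies $E_{j,-b}\ket\psi\bra\psi E_{j,-b}\le LL^\dagger$. Hence $E_{j,-b}\psi=L\eta$ for some $\eta$ with $\|\eta\|\le1$. We take the solution of least norm, which lies in the range of $W_+$ and is a measurable function of $b$. Define
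\begin{align}
\chi_0=\psi-W_+^{1/2}\eta,\qquad \xi_0=\big[\psi-(I+W_+)^{1/2}\eta\big]/\sqrt2 .
\end{align}
Then $E_{j,-b}\chi_0=0$ and $\chi_0=K^{1/2}\xi_0$. Since $\psi$ is orthogonal to the range of $W_+$,
\begin{align}
\|\xi_0\|^2=\tfrac12\big(1+\|\eta\|^2+\bra\eta W_+\ket\eta\big)\le1+\bra\eta W_+\ket\eta=\|\chi_0\|^2 .
\end{align}
So $\xi=\xi_0/\|\xi_0\|$ has the stated property.

We will deduce from this property that
\begin{align}\label{e.count}
N\le96\,m\ln^2(4m).
\end{align}
The argument measures the qubits one at a time and compares the information gained at each step with the total that is available. This strategy comes from the information-theoretic de Finetti theorems of Brand\~ao and Harrow \cite{BH}.

Measure the qubits of the state $K/m$ in the order $1,\dots,N$, using the six-outcome measurement $\{E_{j,e}/3\}$. For a history $h=(e_1,\dots,e_k)$ put
\begin{align}
E_h=\prod_{i=1}^k\frac{E_{i,e_i}}3,\qquad p_h=\frac{\Tr KE_h}m,\qquad G_h=\frac{K^{1/2}E_hK^{1/2}}{p_h},
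\end{align}
omitting histories with $p_h=0$. Each $G_h$ is positive and has trace $m$. With $p(e|h)=p_{he}/p_h$ we have $\sum_ep(e|h)G_{he}=G_h$.

Let $F(G)=\Tr(I+G)\ln(I+G)$, and let $H(Z\|Z')=\Tr Z(\ln Z-\ln Z')$ be the relative entropy. The expected increase of $F$ in the step following $h$ is
\begin{align}\label{e.delta}
\delta_h=\sum_ep(e|h)F(G_{he})-F(G_h)=\sum_ep(e|h)\,H(I+G_{he}\|I+G_h).
\end{align}
Let $\bar\delta_j$ be the average of $\delta_h$ over histories of length $j-1$. A positive operator of trace $m$ has $m\le F\le(1+m)\ln(1+m)$. The increases telescope, and therefore
\begin{align}\label{e.budget}
\sum_{j=1}^N\bar\delta_j\le(1+m)\ln(1+m)-m\le m\ln(4m).
\end{align}

To bound one increase from below, fix $j$ and $b$ and take the corresponding $\xi$ and $\chi$. Put
\begin{align}
q_h=\bra\xi G_h\ket\xi=\bra\chi E_h\ket\chi/p_h .
\end{align}
Then $0\le q_h\le m$, and the average of $q_h$ over histories of a given length is $\|\chi\|^2\ge1$. For $h$ of length $j-1$, let $t_h$ be the Bloch vector of qubit $j$ conditioned on $h$. It does not depend on $b$. Because qubit $j$ of $\chi$ is in the state $b$,
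\begin{align}\label{e.update}
p(e|h)=\frac{1+e\cdot t_h}6,\qquad p(e|h)\,q_{he}=q_h\,\frac{1+e\cdot b}6 .
\end{align}
Relative entropy does not increase under a measurement \cite{Lindblad}. Apply this to the two outcomes $\ket\xi\bra\xi$ and $I-\ket\xi\bra\xi$. The operators compared in Eq.~(\ref{e.delta}) have equal traces, and $x\ln(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$. Hence
\begin{align}
H(I+G_{he}\|I+G_h)\ge\big(\sqrt{1+q_{he}}-\sqrt{1+q_h}\big)^2 .
\end{align}
Inserting Eq.~(\ref{e.update}) and dropping the index $h$ on $q$ and $t$, we find
\begin{align}\label{e.step}
\delta_h&\ge\frac16\sum_e\Big(\sqrt{1+e\cdot t+q(1+e\cdot b)}-\sqrt{(1+q)(1+e\cdot t)}\Big)^2\nonumber\\
&\ge\frac16\sum_e\frac{q^2\,[e\cdot(b-t)]^2}{8(1+q)}=\frac{q^2}{1+q}\,\frac{|b-t|^2}{24}.
\end{align}
Here we used that each radicand is at most $2(1+q)$. An omitted outcome has both radicands equal to zero.

Equation (\ref{e.step}) holds for all $b$, and its left side does not depend on $b$. Let $b$ be uniform on the sphere, and let $\hat t$ be a point of the sphere nearest to $t$. Then $|b-\hat t|\le2|b-t|$, and $|b-\hat t|^2$ is uniform on $[0,4]$. Thus $\Pr(|b-t|^2\le y)\le y$. For fixed $h$, the quantity $U=q_h^2/(1+q_h)\le m$ therefore satisfies $\Pr_b(U>y)\le24\delta_h/y$. This gives
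\begin{align}\label{e.avg}
\mathbb E_b\,U\le\frac14+\int_{1/4}^m\frac{24\delta_h}y\,dy=\frac14+24\,\delta_h\ln(4m).
\end{align}
On the other hand, $q^2/(1+q)$ is convex and increasing, and $q_h$ has mean at least $1$. For fixed $b$, the average of $U$ over $h$ is thus at least $1/2$. Averaging Eq.~(\ref{e.avg}) over $h$, we conclude that
\begin{align}
\bar\delta_j\ge\frac1{96\ln(4m)}\qquad\text{for every }j .
\end{align}
Together with Eq.~(\ref{e.budget}), this proves Eq.~(\ref{e.count}).

If $R\le N$, Eqs.~(\ref{e.K}) and (\ref{e.count}) give $N\le7104\,R\ln^2(296N)$. In all cases, then, a genuinely entangled state has $R\ge N/[7200\ln^2(300N)]$. This completes the proof of Eq.~(\ref{e.main}).

\section{Conclusion}\label{s.end}

We have bounded the trade-off between genuine multipartite entanglement and mixedness over all states of $N$ qubits. The critical entropy satisfies $1-S_{cr}=N^{1-o(1)}4^{-N}$. For large $N$, the whole rise of $C_{\max}$ from $0$ to $1$ takes place at purities within a constant factor of $2^{-N}$. The question of \cite{Agarwal} has a negative answer for every $N\ge3$: the X-MEMS are not the true MEMS, and for large $N$ they are far from optimal.

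We have not found the exact MEMS or the exact value of $R_N$. The lower bound in Eq.~(\ref{e.main}) shows that $R_N$ grows almost linearly, but with our constants it exceeds the Gurvits--Barnum value only when $N$ is in the millions. The upper bound $N-1$ is exact for two qubits, and it is natural to ask whether it is exact for all $N$. For three qubits this would mean that no state of purity at most $1/6$ is genuinely entangled.

The logarithm in Eq.~(\ref{e.curve}) is a second open point. The critical entropy, in contrast to that curve, does not depend on the choice of $C_{GM}$. Equation (\ref{e.main}) applies to every measure that vanishes exactly on the biseparable states.

\end{document}
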